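# Time-consistent species trees by greedy deletion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lafond and Hellmuth proved that one can decide in $O(n^3)$ time whether an event-labelled gene tree with $n$ leaves has a time-consistent species tree, and construct a binary one if so. We give a short proof directly from the definitions. The vertices of the gene tree are deleted greedily according to one rule. A species tree exists exactly when all vertices get deleted, and the order of deletion supplies the tree and its dates. The straightforward implementation takes $O(n^2)$ time.

## 1. Introduction

A gene tree labelled with speciations, duplications and horizontal transfers is biologically feasible if it can be drawn inside some species tree with no gene travelling back in time.

**Previous results.** Hellmuth [4], extending the transfer-free case [5], used a set $\mathcal R$ of rooted triplets to characterise the gene trees that fit some species tree when time is ignored. Nøjgaard et al. [8] tested time-consistency for a *given* species tree $S$ through the acyclicity of a digraph $A(T,S)$. Lafond and Hellmuth [7, Theorem 4.10] solved the problem for an *unknown* species tree in $O(n^3)$ time. We know of no other proof of their theorem and no faster algorithm.

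Their proof builds on both earlier characterisations. It refines a star tree by "good splits", tracks how $A(T,S)$ and its partial topological orders change, and shows by an exchange argument on cycles that any good split is safe. A second auxiliary graph finds the splits.

Their bound is tight for algorithms that list $\mathcal R$, since a binary tree of speciations on $n$ distinct species has $\binom n3$ triplets. They leave open whether one can do better by avoiding this list.

**What is new.** We prove their theorem with a better running time.

> **Theorem 1.** Let $T$ be an event-labelled gene tree with $n$ leaves, not necessarily binary. In $O(n^2)$ time one can decide whether $T$ has a time-consistent species tree and, if so, construct a binary one together with a time-consistent reconciliation map.

The proof, in Section 3, consists of two short lemmas and a graph search. It uses no triplets, no digraph $A(T,S)$, no exchange argument and no earlier result. It also characterises feasibility in terms of the gene tree alone.

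Section 4 is not needed for Theorem 1. It treats the refinement version of the problem studied in [7], also in quadratic time, and allows any starting tree rather than only an almost binary one.

**Credit for ideas.** Building a tree from successively finer connected components is the idea of BUILD [1]. RankedTree [2] extends it to relative dates. Repeatedly deleting an available vertex is Kahn's topological sort [6], which Lafond and Hellmuth already combine with BUILD. The graph in our running-time analysis is essentially the display graph, as used by Deng and Fernández-Baca [3] to test tree compatibility without listing triplets.

## 2. Definitions

Trees are rooted. We write $x\preceq y$, and say that $x$ is *below* $y$ and $y$ is *above* $x$, if $y$ lies on the path from the root to $x$. Equality is allowed.

**Gene trees.** An *event-labelled gene tree* $T$ comes with a map $\sigma$ from its leaves onto a set $X$ of species. Every inner vertex has at least two children and is labelled as a *speciation*, a *duplication* or a *transfer*. At each transfer, some but not all of the outgoing edges are *transfer edges*. All other edges of $T$ are *vertical*.

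Let $X_v$ be the set of species of the leaves reachable from $v$ by descending vertical edges. This set is never empty.

Call two vertices **rivals** if they are the ends of a transfer edge, or distinct children of the same speciation. As in [7], rivals $v,w$ are assumed to satisfy $X_v\cap X_w=\emptyset$.

**Species trees.** A *species tree* $S$ has leaf set $X$, and its inner vertices have at least two children. As usual [4, 8], an extra edge is then attached above the root to hold events that precede the first speciation. We extend $\preceq$ to edges by putting each edge strictly between its ends. Write
$$\lambda(v)=\operatorname{lca}_S(X_v).$$

**Reconciliations.** A *reconciliation map* is a map $\mu\colon V(T)\to V(S)\cup E(S)$ with the following properties. The brackets give the names of the axioms in [7].

- **(R1)** If $v$ is a leaf or a speciation, then $\mu(v)=\lambda(v)$. Otherwise $\mu(v)$ is an edge. [M1, M2.i, M2.ii]
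- **(R2)** Rivals have incomparable images. [M2.iii, M2.iv]
- **(R3)** If $v\ne u$ is reached from $u$ by descending vertical edges, then $\mu(v)\preceq\mu(u)$, with equality only if both images are edges. [M3]

The map is *time-consistent* if the vertices of $T$ and $S$ can be given real *dates* such that:

- dates increase strictly from parent to child in both trees;
- if $\mu(v)$ is a vertex, then $v$ has the date of $\mu(v)$;
- if $\mu(v)$ is an edge, then the date of $v$ lies strictly between the dates of its ends.

In that case $S$ is a *time-consistent species tree* for $T$.

**Placements.** It is convenient to restate this definition geometrically. In a dated species tree, regard each edge as a segment along which the date increases linearly, so that every *point* of the tree has a date. Points above a common species lie on one root-to-leaf path. Hence:

> **(∗)** Two points above a common species are comparable, and they are ordered by date, with later points lower.

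A *placement* of $T$ is a map $p$ from $V(T)$ to the points of a dated species tree such that:

- **(P1)** If $v$ is a leaf or a speciation, then $p(v)=\lambda(v)$. Otherwise $p(v)$ is an interior point of an edge and lies above $\lambda(v)$.
- **(P2)** Every child is placed strictly later than its parent.
- **(P3)** Rivals are placed at incomparable points.

Placements are the same thing as time-consistent reconciliation maps with their dates. Given $\mu$, let $p(v)$ be the point of $\mu(v)$ that has the date of $v$. By (R3) it lies above every species in $X_v$, and hence above $\lambda(v)$.

Conversely, given $p$, let $\mu(v)$ be the vertex or open edge containing $p(v)$, and give $v$ the date of $p(v)$. For $u,v$ as in (R3), both $p(u)$ and $p(v)$ lie above $X_v$. So (P2) and (∗) put $p(v)$ strictly below $p(u)$, which gives (R3). The other conditions translate directly in both directions.

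## 3. Proof of Theorem 1

For $U\subseteq V(T)$, let $\Pi(U)$ be the finest partition of $X$ in which each set $X_u$, $u\in U$, lies within a single block. We call that block the *block of $u$*.

A vertex $v\in U$ is **free** if it has no parent in $U$ and no rival of $v$ in $U$ has the same block as $v$.

> **Greedy deletion.** Start with $U=V(T)$. While $U$ has a free vertex, delete any one free vertex from $U$.

One can think of $U$ as the events that have not happened yet, and of the blocks of $\Pi(U)$ as the ancestral species currently alive.

**Lemma 2.** *If $T$ has a placement, then every nonempty $U\subseteq V(T)$ has a free vertex.*

*Proof.* Let $p$ be a placement, and choose $v\in U$ with $p(v)$ earliest. By (P2), $v$ has no parent in $U$. Let $Y\supseteq X_v$ be the set of species below $p(v)$.

Suppose that $u\in U$ and $X_u$ meets $Y$. Then $p(u)\preceq p(v)$, by (∗) and the choice of $v$. Hence $X_u\subseteq Y$, and by (P3) $u$ is not a rival of $v$.

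The first conclusion shows that $Y$ is a union of blocks of $\Pi(U)$, so $Y$ contains the block of $v$. The second then shows that no rival of $v$ in $U$ has this block. ∎

**Lemma 3.** *If greedy deletion empties $U$, then $T$ has a placement in a dated binary species tree.*

*Proof.* Name the vertices $1,\dots,m$ in the order of deletion. Put
$$\Pi_0=\{X\},\qquad \Pi_i=\Pi(\{i,\dots,m\})\quad(1\le i\le m+1).$$
Each partition refines the previous one, and $\Pi_{m+1}=\Pi(\emptyset)$ consists of singletons.

Grow a tree $S$ from a single lineage $X$ at date $0$. At dates strictly between $i$ and $i+1$, turn $\Pi_i$ into $\Pi_{i+1}$ by repeatedly splitting one block, and its lineage, in two. End with the leaves at date $m+1$. Then $S$ is binary, and the blocks of $\Pi_i$ are exactly the sets of species below the points of date $i$. In particular:

> **(†)** A point above species from two different blocks of $\Pi_i$ has date less than $i$.

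For $1\le i\le m$, the set $X_i$ lies in one block of $\Pi_i$. It therefore lies below a point $q_i$ of date $i$, and $q_i$ is interior to an edge. Put $p(i)=q_i$ for duplications and transfers, and $p(i)=\lambda(i)\preceq q_i$ for leaves and speciations. Then (P1) holds, and each $p(i)$ has date at least $i$.

For (P3), let $i<j$ be rivals. Since $i$ was free when deleted, $X_i$ and $X_j$ lie in different blocks of $\Pi_i$. By (†), every point above $X_i\cup X_j$ has date less than $i$. If $p(i)$ and $p(j)$ were comparable, the higher one would be such a point. But both have date at least $i$.

For (P2), let $k$ be a child of $h$. Parents are deleted before their children, so $h<k$. It suffices to show that $p(h)$ has date less than $k$. If $h$ is a duplication or a transfer, this date is $h$. If $h$ is a speciation, let $i<j$ be its first two children to be deleted. They are rivals and $p(h)$ lies above $X_i\cup X_j$, so by the previous paragraph its date is less than $i\le k$. ∎

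If $T$ has a time-consistent species tree, then by Lemma 2 every run of greedy deletion empties $U$. If some run empties $U$, then Lemma 3 gives a binary time-consistent species tree and its reconciliation map. So the algorithm is correct. We have also shown that *$T$ has a time-consistent species tree if and only if every nonempty set of its vertices has a free vertex.*

**Running time.** There are at most $|V(T)|<2n$ deletions. We show that each takes $O(n)$ time, recomputing everything from scratch.

The current set $U$ is closed under descending vertical edges. Form the undirected graph on $U\cup X$ that has the vertical edges within $U$ and an edge from each leaf $\ell\in U$ to $\sigma(\ell)$. Every $u\in U$ is connected to all of $X_u$, and the two ends of every edge have the same block. So the components correspond to the blocks, and one graph search finds $\Pi(U)$ and the block of every $u\in U$.

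To find the free vertices, compare the blocks at the ends of each remaining transfer edge. Then, for each speciation, count its remaining children in each block, using one array of counters that is reset by a second pass over those children. Together with the test for a parent in $U$, this takes $O(n)$ time.

Finally, the construction in Lemma 3 compares $O(n)$ pairs of consecutive partitions, makes $|X|-1$ splits and locates $O(n)$ points $p(v)$. Each of these steps takes $O(n)$ time by direct traversal. The total is $O(n^2)$, which proves Theorem 1. ∎

## 4. The refinement problem

### 4.1 Prescribing part of the species tree

A *cluster* of a species tree is the set of species below one of its vertices. A tree $S$ *refines* $S_0$ if every cluster of $S_0$ is a cluster of $S$.

**Corollary 4.** *Theorem 1 remains true if the species tree is required to refine a given species tree $S_0$ on $X$.*

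*Proof.* Regard $S_0$, without its extra root edge, as a gene tree whose inner vertices are all speciations. Its only possible placement in a dated tree $S$ is $\lambda$. We claim that $\lambda$ is a placement exactly when $S$ refines $S_0$.

If $S$ refines $S_0$, then the species below $\lambda(v)$ are exactly $X_v$, so (P2) and (P3) hold. Conversely, assume (P3). A species outside $X_v$ belongs to $X_w$ for a sibling $w$ of some $u\succeq v$. By (P3) and (∗) this species is not below $\lambda(u)$, and hence not below $\lambda(v)$. So $X_v$ is a cluster of $S$.

Section 3 never uses that $T$ is connected. Apply it to the disjoint union of $T$ and $S_0$. ∎

### 4.2 The formulation by triplets and acyclicity

Lafond and Hellmuth state the refinement problem in different terms. Let $\mathcal R$ consist of the triplets $ab|c$ with distinct $a,b\in X_v$ and $c\in X_w$, where $v,w$ are rivals. A tree *displays* $ab|c$ if $c$ is not below $\operatorname{lca}(a,b)$.

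Write $\bar v=\lambda(v)$ for leaves and speciations, and $\bar v=v$ otherwise. The digraph $A(T,S)$ on $V(T)\cup V(S)$ has the following arcs:

- **(A1)** $\bar u\to\bar v$ for each edge $(u,v)$ of $T$;
- **(A2)** $x\to y$ for each edge $(x,y)$ of $S$;
- **(A3)** $u\to\lambda(u)$ for each duplication or transfer $u$;
- **(A4)** $\operatorname{lca}_S(X_u\cup X_v)\to u$ for each transfer edge $(u,v)$.

The *Gene Tree Consistency* problem (GTC) asks for a refinement $S$ of $S_0$ that displays $\mathcal R$ and makes $A(T,S)$ acyclic.

In [7, Theorem 2.3] these two conditions are identified with time-consistency. They can be slightly weaker when a speciation has three or more children, because $A(T,S)$ comes from [8], where axiom (M2.iv) is not imposed.

**Example.** Let the leaves $a_i,b_i,c_i$ have species $a,b,c$, and define $T$ as follows:

- the root is a speciation with children $u,b_1,c_1$;
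- $u$ is a transfer with a vertical edge to $a_1$ and a transfer edge to $v$;
- $v$ is a transfer with a vertical edge to $c_2$ and a transfer edge to $w$;
- $w$ is a speciation with children $a_2,b_2$.

Here $\mathcal R=\{ab|c\}$. For $S=ab|c$, every arc of $A(T,S)$ other than the extra root edge points forward in the sequence
$$\operatorname{lca}(a,b,c),\ u,\ v,\ \operatorname{lca}(a,b),\ a,\ b,\ c.$$
So $S$ satisfies both conditions. However, in any placement $p(u)$ would lie above $a$ and be earlier than $p(w)=\operatorname{lca}(a,b)$. It would then lie above $p(b_1)=b$, contrary to (P3).

Theorem 1 and Corollary 4 concern time-consistency as defined. The same argument also solves GTC, so both readings of the result in [7] are covered.

**Proposition 5.** *For any $S_0$, one can decide GTC in $O(n^2)$ time, and construct a binary solution whenever there is a solution.*

*Proof.* Call $p$ a *weak placement* if it satisfies (P1) and (P2), and satisfies (P3) for the ends of transfer edges.

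*Step 1: $A(T,S)$ is acyclic if and only if $T$ has a weak placement in some dating of $S$.* This is essentially the criterion of [8], and we include a proof.

Given a weak placement, give each $v\in V(T)$ the date of $p(v)$. By (P1) and (P2), dates increase strictly along the arcs (A1)–(A3). They also increase along (A4). Otherwise $p(u)$ would lie above $\operatorname{lca}_S(X_u\cup X_v)$ by (∗), and so be comparable with $p(v)$.

Conversely, use as dates the positions in a topological order of $A(T,S)$ that starts at the top of the extra root edge. Put each leaf or speciation $v$ at $\lambda(v)$. Put each other vertex $u$ at the point above $\lambda(u)$ that has the date of $u$. This point exists by (A3), and it is not a vertex because the dates are distinct. So (P1) holds, and (A1) gives (P2). For a transfer edge $(u,v)$, both $p(u)$ and $p(v)$ are later than $\operatorname{lca}_S(X_u\cup X_v)$, by (A4) and (P2). Thus neither lies above all of $X_u\cup X_v$, so they are incomparable.

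*Step 2: $S$ displays $\mathcal R$ if and only if $\lambda(v)$ and $\lambda(w)$ are incomparable for all rivals $v,w$.*

If they are incomparable, then no $c\in X_w$ lies below $\lambda(v)$, so the corresponding triplets are displayed. Suppose instead that $\lambda(w)\preceq\lambda(v)$. Since $X_v$ and $X_w$ are disjoint, $\lambda(v)$ is not a leaf. Hence $\lambda(v)=\operatorname{lca}(a,b)$ for some distinct $a,b\in X_v$, and $ab|c$ is not displayed for any $c\in X_w$.

*Step 3: greedy deletion.* Form a forest $T^+$ from $T$, the gene tree $S_0$ of Corollary 4, and an isolated copy $v'$ of each $v\in V(T)$. The copy has $X_{v'}=X_v$ and, like a leaf, must be placed at $\lambda(v')$. Declare the rivals of $T^+$ to be:

- the ends of each transfer edge of $T$;
- siblings in $S_0$;
- the copies of any two rivals of $T$.

By Steps 1 and 2 and the proof of Corollary 4, $S$ solves GTC exactly when $T^+$ has a placement in some dating of $S$.

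Run greedy deletion on $T^+$, with one more requirement for a child of a speciation $h$ to be free: *$X_h$ must meet at least two blocks of $\Pi(U)$.*

The vertex $v$ chosen in Lemma 2 meets this requirement. Otherwise, for its parent $h$, the set $X_h$ would lie in the block of $v$ and hence in $Y$. This would give $p(h)=\lambda(h)\preceq p(v)$, contrary to (P2).

Lemma 3 uses that siblings are rivals only in its last sentence, to show that $p(h)$ has date less than $k$. This now follows directly from (†), since $X_h$ meets two blocks of $\Pi_k$. Both lemmas therefore hold for $T^+$.

The forest $T^+$ has $O(n)$ vertices, and each deletion still takes $O(n)$ time. To compute $\Pi(U)$, temporarily replace each copy $v'\in U$ by $v$ and all vertices reached from $v$ by descending vertical edges. This does not change the partition, and the graph search of Section 3 applies. Rivals are checked as before. The extra requirement takes one bottom-up pass, since the set of an inner vertex lies in one block exactly when the sets of its vertical children all lie in that block. ∎
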